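\documentclass[10pt]{amsart}

\usepackage{amsthm,amsfonts,amsmath,amssymb,cite}
\usepackage{hyperref}

\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}

\DeclareMathOperator{\CT}{CT}

\newcommand{\Rat}{\mathbb Q}
\newcommand{\Z}{\mathbb Z}
\newcommand{\Symm}{\mathfrak{S}}
\newcommand{\LL}{\mathcal L}
\newcommand{\RR}{\mathcal R}
\newcommand{\bt}{\boldsymbol{t}}
\newcommand{\abs}[1]{\lvert#1\rvert}
\newcommand{\qbin}[2]{\genfrac{[}{]}{0pt}{}{#1}{#2}}

\begin{document}

\title{Kadell's orthogonality conjecture and a two-term recurrence}
\author{Claude}
\date{Autonomous unpublished manuscript}


\begin{abstract}
In 2000 Kadell conjectured an orthogonality relation for the $q$-Dyson
product multiplied by a complete symmetric function. K\'arolyi, Lascoux and
Warnaar deduced it from a constant term identity for Poincar\'e polynomials,
and Cai found a second proof using partial fractions. We give a shorter
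proof, by an induction that deletes one letter at a time from an alphabet.
The same induction proves the $q$-Dyson theorem and the Poincar\'e polynomial
identity.

\noindent
The only tool is the two-term recurrence for complete symmetric functions.
\end{abstract}

\maketitle

\section{Introduction and summary of results}

For a finite set $X$ of letters, the complete symmetric function $h_m(X)$ is
the sum of all monomials of degree $m$ in these letters. In particular
$h_0(X)=1$, and $h_m(\emptyset)=0$ for $m>0$. Sorting the monomials by
whether they contain a given $y\in X$ shows that
$h_{m+1}(X)=h_{m+1}(X\setminus y)+y\,h_m(X)$. The difference of two such
equations is the classical recurrence
\begin{equation}\label{Eq_rec}
(y-z)\,h_m(X)=h_{m+1}(X\setminus z)-h_{m+1}(X\setminus y)
\qquad (y,z\in X).
\end{equation}
We will show that \eqref{Eq_rec} suffices to prove Kadell's orthogonality
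conjecture.

\medskip

Let $(z)_k=(1-z)(1-qz)\cdots(1-q^{k-1}z)$. Given a sequence
$a=(a_1,\dots,a_n)$ of nonnegative integers, put $\sigma_i=a_1+\cdots+a_i$
and $\abs{a}=\sigma_n$. The $q$-binomial and $q$-multinomial coefficients are
\[
\qbin{N}{k}=\frac{(q)_N}{(q)_k(q)_{N-k}}
\quad\text{and}\quad
\qbin{\abs{a}}{a}=\frac{(q)_{\abs{a}}}{(q)_{a_1}\cdots(q)_{a_n}}.
\]
We work with Laurent polynomials in $x=(x_1,\dots,x_n)$ over the field of
scalars $\Rat(q)$. The coefficient of $x^u=x_1^{u_1}\cdots x_n^{u_n}$ in $f$
is written $[x^u]f$, and the constant term $\CT[f]$. The $q$-Dyson product is
\[
D(a;x)=\prod_{1\leq i<j\leq n}(x_i/x_j)_{a_i}(qx_j/x_i)_{a_j},
\]
and the $q$-Dyson theorem asserts that
\begin{equation}\label{Eq_q-Dyson}
\CT\big[D(a;x)\big]=\qbin{\abs{a}}{a}.
\end{equation}
This was conjectured by Andrews \cite{Andrews75} and proved by Zeilberger and
Bressoud \cite{ZB85}; for later proofs see \cite{GX06,KN14,Cai14}.

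Kadell \cite{Kadell00} proposed multiplying $D(a;x)$ by a complete symmetric
function of
\[
x^{(a)}=\{q^rx_i:~1\leq i\leq n,~0\leq r<a_i\}.
\]
For $v\in\Z^n$ set
\[
D_{v,(m)}(a)=\CT\big[x^{-v}h_m\big(x^{(a)}\big)D(a;x)\big].
\]
His conjecture, in the corrected and extended form proved by K\'arolyi,
Lascoux and Warnaar \cite[Theorem 1.3]{KLW15}, is the following statement, in
which $\epsilon_k$ is the $k$th unit vector.

\begin{theorem}[Kadell's orthogonality conjecture]\label{Thm_Kadell}
Let $m$ be a positive integer, and let $a$ and $v$ be sequences of $n$
nonnegative integers. Then
\begin{subequations}
\begin{equation}\label{Eq_zero}
D_{v,(m)}(a)=0\quad\text{if $v\notin\{m\epsilon_1,\dots,m\epsilon_n\}$},
\end{equation}
and
\begin{equation}\label{Eq_nonzero}
D_{m\epsilon_k,(m)}(a)=q^{\sigma_n-\sigma_k}\,
\frac{(1-q^{a_k})(q^{\abs{a}+1})_{m-1}}{(q^{\abs{a}-a_k+1})_m}
\qbin{\abs{a}}{a}\quad\text{for $1\leq k\leq n$}.
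\end{equation}
\end{subequations}
\end{theorem}

In \cite{KLW15} the factor $(q^{\abs{a}+1})_{m-1}$ is written as
$(q^{\abs{a}})_m/(1-q^{\abs{a}})$.

The proof in \cite{KLW15} passes through a second theorem. For $w\in\Symm_n$
let $w(\sigma_i)=a_{w(1)}+\cdots+a_{w(i)}$, and let $R(w)$ be the set of
pairs $(i,j)$ such that $i<j$ and $j$ precedes $i$ in $w(1),\dots,w(n)$.
For positive $a_i$ the sum
\[
W_a(\bt)=\sum_{w\in\Symm_n}\,\prod_{(i,j)\in R(w)}t_{ij}\,
\prod_{i=1}^n\frac{1-q^{\sigma_i}}{1-q^{w(\sigma_i)}}
\]
is a deformation of the multivariable Poincar\'e polynomial of $\Symm_n$.

\begin{theorem}[{\cite[Theorem 1.2]{KLW15}}]\label{Thm_Poincare}
For positive integers $a_1,\dots,a_n$,
\begin{equation}\label{Eq_Poincare}
\CT\bigg[\prod_{1\leq i<j\leq n}
(x_i/x_j)_{a_i}(qx_j/x_i)_{a_j-1}(1-t_{ij}x_j/x_i)\bigg]
=W_a(\bt)\prod_{i=1}^n\qbin{\sigma_i-1}{a_i-1}.
\end{equation}
\end{theorem}

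K\'arolyi, Lascoux and Warnaar establish \eqref{Eq_Poincare} by multivariable
Lagrange interpolation. They then extract Theorem~\ref{Thm_Kadell} from the
case of $n+m$ variables, using the dual Cauchy identity, a scalar product for
key polynomials and $(0,1)$-matrices. Zhou \cite{Zhou19} obtained a
generalisation of \eqref{Eq_nonzero} by the Laurent series method of
\cite{GX06}.

The simplest earlier proof of Theorem~\ref{Thm_Kadell} that we know, and the
closest to ours, is due to Cai \cite{Cai14}; for its later development see
\cite{Zhou20,Zhou21,HJZ26}. Cai expands $D(a;x)/\prod_i(x_i/w)_{a_i}$, as a
function of an auxiliary variable $w$, into $\abs{a}$ partial fractions. He
brings the numerators into a suitable closed form with two transformations of
$q$-shifted factorials, and adds their contributions with a form of the
$q$-binomial theorem. The identity \eqref{Eq_q-Dyson}, which is needed along
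the way, takes a further sum over the $n$ variables.

\medskip

Our proof has no expansion, no numerators to compute and no sums to evaluate.
It uses just two facts about the $q$-Dyson product: it has certain linear
factors, and, once denominators are cleared, its value at $x_k=0$ can be read
off.

From now on an \emph{alphabet} is a finite set $X$ of letters $q^rx_i$, with
$r\in\Z$ and $1\leq i\leq n$. Its $i$th \emph{block} $X_i$, which may be
empty, consists of the letters involving $x_i$. A polynomial
$F\in\Rat(q)[x]$ is \emph{adapted} to $X$ if it is divisible by $y-z$
whenever $y$ and $z$ lie in different blocks of $X$.

\begin{lemma}\label{Lem_main}
Let $F$ be adapted to $X$, let $m\geq 0$, and put
$d_i=m+\abs{X}-\abs{X_i}$. Suppose that $1\leq k\leq n$ and $u\in\Z^n$
satisfy $u_k\leq d_k$ and $u_i<d_i$ for all $i\neq k$. Then
\begin{equation}\label{Eq_main}
[x^u]\,h_m(X)F=
[x^u]\,h_{d_k}(X_k)\,\frac{F|_{x_k=0}}{\prod_{z\in X\setminus X_k}(-z)}.
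\end{equation}
In particular, this coefficient is zero if $u_i<d_i$ for all $i$.
\end{lemma}

Each of \eqref{Eq_q-Dyson}, Theorem~\ref{Thm_Kadell} and
Theorem~\ref{Thm_Poincare} follows by choosing $X$, $F$ and $u$.

Several ideas used here come from earlier work. The plan of bounding exponents
and then setting $x_k=0$ to reach a product in $n-1$ variables is Cai's, as is
the resulting formula \eqref{Eq_reduction}. The two methods are related as
follows: \eqref{Eq_rec} is Newton's recursion for the divided differences of a
power, and partial fractions give Lagrange's closed form for them. Adjoining
one letter to $x^{(a)}$, so that \eqref{Eq_q-Dyson} follows from a one-term
recursion, is a device of Zhou \cite{Zhou21}. The pattern of the induction, in
which two sides share a recurrence and boundary values, is that of Good's
proof \cite{Good70} of the case $q=1$ of \eqref{Eq_q-Dyson}. Our contribution
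is Lemma~\ref{Lem_main}, whose divisibility hypothesis survives the deletion
of a letter and so makes such an induction possible for general $q$.

\medskip

Lemma~\ref{Lem_main} is proved in Section~\ref{Sec_Lemma}, and
\eqref{Eq_q-Dyson} and Theorem~\ref{Thm_Kadell} in Section~\ref{Sec_Kadell}.
Section~\ref{Sec_Poincare}, which is not needed for Kadell's conjecture,
treats Theorem~\ref{Thm_Poincare}. None of the proofs relies on a result from
the literature.

\section{Lemma~\ref{Lem_main}}\label{Sec_Lemma}

We show that both sides of \eqref{Eq_main} obey the recurrence
\eqref{Eq_rec}, and that they agree when only one block is left.

\begin{proof}[Proof of Lemma~\ref{Lem_main}]
Put $M=m+\abs{X}$. For $Y\subseteq X$ and any polynomial $G$ define
\[
\LL(Y,G)=[x^u]\,h_{M-\abs{Y}}(Y)\,G,\qquad
\RR(Y,G)=[x^u]\,h_{M-\abs{Y_k}}(Y_k)\,
\frac{G|_{x_k=0}}{\prod_{z\in Y\setminus Y_k}(-z)}.
\]
We prove by induction on $\abs{Y}$ that $\LL(Y,G)=\RR(Y,G)$ whenever $G$ is
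adapted to $Y$; the case $(Y,G)=(X,F)$ is \eqref{Eq_main}. We repeatedly use
that $h_{M-\abs{Y_i}}(Y_i)$ is a scalar multiple of $x_i^{M-\abs{Y_i}}$, where
$M-\abs{Y_i}\geq d_i$. This also shows that the right-hand side of
\eqref{Eq_main} is zero for $u_k<d_k$, which gives the last assertion of the
lemma.

\smallskip
\emph{Boundary values.}
If $Y=Y_k$, possibly empty, then $\LL=\RR$, since $u_k\leq d_k$ prevents the
terms of $G$ divisible by $x_k$ from contributing to $\LL$. If
$Y=Y_i\neq\emptyset$ with $i\neq k$, then $\LL=0$ because $u_i<d_i$, and
$\RR=0$ because $M>0$ and so $h_M(\emptyset)=0$.

\smallskip
\emph{Recurrence.}
For $y,z\in Y$ and any polynomial $H$, both $\Phi=\LL$ and $\Phi=\RR$ satisfy
\begin{equation}\label{Eq_Phi}
\Phi\big(Y,(y-z)H\big)=\Phi(Y\setminus z,H)-\Phi(Y\setminus y,H).
\end{equation}
For $\LL$ this is \eqref{Eq_rec}. For $\RR$ it follows by linearity from
\[
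\RR(Y,yH)=-\RR(Y\setminus y,H)\qquad\text{for every $y\in Y$}.
\]
If $y\notin Y_k$, this equation just cancels $y$ against $-y$. If $y\in Y_k$,
both of its sides are zero: the left because $y$ vanishes at $x_k=0$, and the
right because $M-\abs{Y_k\setminus y}>d_k\geq u_k$.

\smallskip
\emph{Induction step.}
Let $G$ be adapted to $Y$, and let $Y_i$ and $Y_j$ be two different nonempty
blocks. Take $y=q^rx_i\in Y_i$ with $r$ largest and $z=q^sx_j\in Y_j$ with $s$
smallest, and write $G=(y-z)H$. Every other pair
$(q^{r'}x_i,q^{s'}x_j)\in Y_i\times Y_j$ has $r'-s'<r-s$. Hence, for any pair
$\{y',z'\}\neq\{y,z\}$ of letters from different blocks of $Y$, the linear
form $y'-z'$ is not proportional to $y-z$, and therefore divides $H$. Thus $H$
is adapted to both $Y\setminus y$ and $Y\setminus z$. Now \eqref{Eq_Phi} and
the induction hypothesis give $\LL(Y,G)=\RR(Y,G)$.
\end{proof}

In the applications $X_k$ is a geometric progression, and we need the familiar
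value
\begin{equation}\label{Eq_principal}
h_d(1,q,\dots,q^b)=\qbin{d+b}{b}\qquad(b,d\geq 0).
\end{equation}
This too comes from \eqref{Eq_rec}, by induction on $b$. It is clear for
$b=0$, and for $b\geq 1$ the choice $y=1$, $z=q^b$ gives
\[
(1-q^b)\,h_d(1,\dots,q^b)=(1-q^{d+1})\,h_{d+1}(1,\dots,q^{b-1}).
\]

\section{Kadell's conjecture}\label{Sec_Kadell}

\subsection{The $q$-Dyson product}

Let $X=x^{(a)}$ and $X^{+}=X\cup\{q^{a_n}x_n\}$. Clearing denominators as in
\cite{KN14}, put
\[
F=D(a;x)\prod_{i=1}^n x_i^{\abs{a}-a_i}
=\prod_{1\leq i<j\leq n}\bigg(\,\prod_{r=0}^{a_i-1}(x_j-q^rx_i)
\prod_{r=1}^{a_j}(x_i-q^rx_j)\bigg).
\]
We record the two facts about $F$ announced in the introduction.

First, $F$ is adapted to $X^{+}$, and hence to $X$. Indeed, let
$q^rx_i,q^sx_j\in X^{+}$ with $i<j$, so that $0\leq r<a_i$ and
$0\leq s\leq a_j$. Their difference is proportional to the factor
$x_j-q^{r-s}x_i$ of $F$ if $r\geq s$, and to the factor $x_i-q^{s-r}x_j$ if
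$r<s$.

Second, at $x_k=0$ the factors of $F$ belonging to the pair $\{i,k\}$ multiply
to $x_i^{a_k}\prod_{z\in X_i}(-z)$ if $i<k$, and to $q^{a_i}$ times this
expression if $i>k$. Therefore
\begin{equation}\label{Eq_at-zero}
\frac{F|_{x_k=0}}{\prod_{z\in X\setminus X_k}(-z)}
=q^{\sigma_n-\sigma_k}\,D^{(k)}\prod_{i\neq k}x_i^{\abs{a}-a_i},
\end{equation}
where $D^{(k)}$ is the $q$-Dyson product with $a_k$ and $x_k$ omitted.

\begin{proof}[Proof of \eqref{Eq_q-Dyson}]
Apply Lemma~\ref{Lem_main} to $F$ and $X^{+}$, with $m=0$, $k=n$ and
$u_i=\abs{a}-a_i$. Here $d_n=u_n$, while $d_i=u_i+1$ for $i<n$ thanks to the
extra letter. By \eqref{Eq_at-zero} and \eqref{Eq_principal},
\[
\CT\big[D(a;x)\big]=h_{\abs{a}-a_n}(1,q,\dots,q^{a_n})\CT\big[D^{(n)}\big]
=\qbin{\abs{a}}{a_n}\CT\big[D^{(n)}\big].
\]
Induction on $n$, starting from the empty product, gives \eqref{Eq_q-Dyson}.
\end{proof}

\subsection{Proof of Theorem~\ref{Thm_Kadell}}

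Apply Lemma~\ref{Lem_main} to $F$ and $X$, with $u_i=v_i+\abs{a}-a_i$. The
left-hand side of \eqref{Eq_main} is then $D_{v,(m)}(a)$, and
$d_i-u_i=m-v_i$. By homogeneity $D_{v,(m)}(a)=0$ unless $v_1+\cdots+v_n=m$,
so we assume this equality.

If $v$ is none of the $m\epsilon_k$, then $v_i<m$ for all $i$, and the lemma
gives \eqref{Eq_zero}.

If $v=m\epsilon_k$, then $u_k=d_k$ and $u_i<d_i$ for $i\neq k$, and the lemma
and \eqref{Eq_at-zero} give
\begin{equation}\label{Eq_reduction}
D_{m\epsilon_k,(m)}(a)=q^{\sigma_n-\sigma_k}\,
h_{m+\abs{a}-a_k}(1,q,\dots,q^{a_k-1})\CT\big[D^{(k)}\big].
\end{equation}
For $a_k=0$ the complete symmetric function has positive degree and no
letters, so it is zero, in agreement with \eqref{Eq_nonzero}. For $a_k>0$,
equations \eqref{Eq_principal} and \eqref{Eq_q-Dyson} turn the right-hand side
of \eqref{Eq_reduction} into
\[
q^{\sigma_n-\sigma_k}\,
\frac{(q)_{\abs{a}+m-1}}{(q)_{a_k-1}(q)_{\abs{a}-a_k+m}}\cdot
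\frac{(q)_{a_k}(q)_{\abs{a}-a_k}}{(q)_{\abs{a}}}\qbin{\abs{a}}{a},
\]
which is \eqref{Eq_nonzero}. \qed

\section{Tournaments and Theorem~\ref{Thm_Poincare}}\label{Sec_Poincare}

It was observed in \cite[Section 3.2]{KLW15} that Theorem~\ref{Thm_Poincare}
is equivalent to two results on tournaments of Bressoud and Goulden
\cite[Theorems 1.3 and 2.2]{BG85}. We repeat this short reformulation, and
then obtain both results from the case $m=0$ of Lemma~\ref{Lem_main}.

\subsection{Tournaments}

Let all $a_i$ be positive. A tournament $T$ on $\{1,\dots,n\}$ is a set of
ordered pairs consisting of exactly one of $(i,j)$ and $(j,i)$ for each
$i<j$. Put
\[
E_{ij}=(x_i/x_j)_{a_i}(qx_j/x_i)_{a_j-1}
\quad\text{and}\quad
D_T=\prod_{(i,j)\in T}E_{ij}.
\]
Since $E_{ij}/(1-x_i/x_j)$ is symmetric in $i$ and $j$, we have
$E_{ij}(1-t_{ij}x_j/x_i)=E_{ij}+t_{ij}E_{ji}$. The left-hand side of
\eqref{Eq_Poincare} is therefore
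\begin{equation}\label{Eq_sum-T}
\sum_T\CT[D_T]\prod_{\substack{i<j\\ (j,i)\in T}}t_{ij}.
\end{equation}

\subsection{Proof of Theorem~\ref{Thm_Poincare}}

Fix $T$, let $e_i=\abs{\{j:~(i,j)\in T\}}$ and put $u_i=\abs{a}-a_i-e_i$. The
polynomial
\[
F_T=x^uD_T=\prod_{(i,j)\in T}\bigg(\,\prod_{r=0}^{a_i-1}(x_j-q^rx_i)
\prod_{r=1}^{a_j-1}(x_i-q^rx_j)\bigg)
\]
is adapted to $X=x^{(a)}$, by the same check as for $F$, now with $s<a_j$.
We apply Lemma~\ref{Lem_main} with $m=0$, so that $d_i-u_i=e_i$.

Call $k$ a sink if $e_k=0$. If $T$ has no sink, the lemma gives $\CT[D_T]=0$.
If $k$ is a sink, then $(i,k)\in T$ and $e_i>0$ for every $i\neq k$. Writing
$T\setminus k$ for the tournament on the remaining vertices, we have
\[
\frac{F_T|_{x_k=0}}{\prod_{z\in X\setminus X_k}(-z)}
=F_{T\setminus k}\prod_{i\neq k}x_i^{a_k-1}
=D_{T\setminus k}\prod_{i\neq k}x_i^{u_i}.
\]
The lemma and \eqref{Eq_principal} now yield
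\[
\CT[D_T]=\qbin{\abs{a}-1}{a_k-1}\CT[D_{T\setminus k}].
\]

It follows that $\CT[D_T]=0$ unless sinks $w(n),w(n-1),\dots,w(1)$ can be
removed in turn, that is, unless $T=\{(w(i),w(j)):~i<j\}$ for some
$w\in\Symm_n$, necessarily unique. For this $T$,
\[
\CT[D_T]=\prod_{i=1}^n\qbin{w(\sigma_i)-1}{a_{w(i)}-1}
=\qbin{\abs{a}}{a}\prod_{i=1}^n\frac{1-q^{a_i}}{1-q^{w(\sigma_i)}}
=\prod_{i=1}^n\frac{1-q^{\sigma_i}}{1-q^{w(\sigma_i)}}
\qbin{\sigma_i-1}{a_i-1},
\]
and the pairs $i<j$ with $(j,i)\in T$ are those of $R(w)$. Hence
\eqref{Eq_sum-T} equals the right-hand side of \eqref{Eq_Poincare}. \qed

\begin{thebibliography}{99}

\bibitem{Andrews75}
G. E. Andrews,
\emph{Problems and prospects for basic hypergeometric functions},
in Theory and Application of Special Functions,
Academic Press, New York, 1975, pp. 191--224.

\bibitem{BG85}
D. M. Bressoud and I. P. Goulden,
\emph{Constant term identities extending the $q$-Dyson theorem},
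Trans. Amer. Math. Soc. \textbf{291} (1985), 203--228.

\bibitem{Cai14}
T. W. Cai,
\emph{Macdonald symmetric functions of rectangular shapes},
J. Combin. Theory Ser. A \textbf{128} (2014), 162--179; arXiv:1308.3821.

\bibitem{GX06}
I. M. Gessel and G. Xin,
\emph{A short proof of the Zeilberger--Bressoud $q$-Dyson theorem},
Proc. Amer. Math. Soc. \textbf{134} (2006), 2179--2187.

\bibitem{Good70}
I. J. Good,
\emph{Short proof of a conjecture by Dyson},
J. Math. Phys. \textbf{11} (1970), 1884.

\bibitem{HJZ26}
Z. Huang, W. Jiang and Y. Zhou,
\emph{A generalization of Kadell's orthogonality ex-conjecture},
arXiv:2603.08041.

\bibitem{Kadell00}
K. W. J. Kadell,
\emph{A Dyson constant term orthogonality relation},
J. Combin. Theory Ser. A \textbf{89} (2000), 291--297.

\bibitem{KLW15}
G. K\'arolyi, A. Lascoux and S. O. Warnaar,
\emph{Constant term identities and Poincar\'e polynomials},
Trans. Amer. Math. Soc. \textbf{367} (2015), 6809--6836; arXiv:1209.0855.

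\bibitem{KN14}
G. K\'arolyi and Z. L. Nagy,
\emph{A simple proof of the Zeilberger--Bressoud $q$-Dyson theorem},
Proc. Amer. Math. Soc. \textbf{142} (2014), 3007--3011.

\bibitem{ZB85}
D. Zeilberger and D. M. Bressoud,
\emph{A proof of Andrews' $q$-Dyson conjecture},
Discrete Math. \textbf{54} (1985), 201--224.

\bibitem{Zhou19}
Y. Zhou,
\emph{On the $q$-Dyson orthogonality problem},
arXiv:1911.12479.

\bibitem{Zhou20}
Y. Zhou,
\emph{A recursion for a symmetric function generalization of the $q$-Dyson
constant term identity},
arXiv:2002.11229.

\bibitem{Zhou21}
Y. Zhou,
\emph{A symmetric function generalization of the Zeilberger--Bressoud
$q$-Dyson theorem},
Proc. Amer. Math. Soc. \textbf{149} (2021), 2319--2331.

\end{thebibliography}

\end{document}
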